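\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Bes}{\mathrm{Bes}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Edgeworth expansions at the spectral edges of random unitary ensembles}
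\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Mao and Zhang recently proved that the correlation kernels of one-cut regular Gaussian-type and Laguerre-type unitary ensembles have asymptotic expansions to all orders at the soft edge and at the hard edge. The correction terms are bilinear in Airy or Bessel functions, with polynomial coefficients. We give a shorter, self-contained proof of both theorems and of their consequences for the extreme eigenvalues. It rests on two elementary steps. First, three explicit matrices are glued by a partition of unity. This gives one formula for the orthogonal polynomials on the whole range of the theorem, with no lenses and no singular integral operators. Second, a single differentiation in the small parameter removes the Christoffel--Darboux denominator. Taylor's formula then gives the form of all corrections, the first correction and the uniform remainder together.
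\end{abstract}

\tableofcontents

\section{Introduction}

An Edgeworth expansion supplements a limit theorem with corrections of every order. For the density of a sum of independent random variables, the corrections are polynomial multiples of the Gaussian. This paper concerns the analogous statement at the edges of the spectrum of a random matrix, where Airy and Bessel functions take the place of the Gaussian. We consider the Gaussian-type and Laguerre-type unitary ensembles
\begin{equation}\label{eq:ens}
\frac{1}{Z_n^V}e^{-n\operatorname{Tr}V(M)}\ud M
\qquad\text{and}\qquad
\frac{1}{Z_n^Q}(\det M)^\alpha e^{-n\operatorname{Tr}Q(M)}\ud M,\quad \alpha>-1,
\end{equation}
on Hermitian and on positive definite $n\times n$ matrices, respectively. The potentials $V$ and $Q$ are polynomials. The choices $V(x)=x^2$ and $Q(x)=x$ give the GUE and the LUE.

Let $w(x)=e^{-nV(x)}$ on $\Sigma=\mathbb R$ in the first case, and $w(x)=x^\alpha e^{-nQ(x)}$ on $\Sigma=[0,\infty)$ in the second. Let $p_k(x)=\gamma_kx^k+\cdots$, $\gamma_k>0$, be the orthonormal polynomials for $w$. The eigenvalues form a determinantal process \cite{Deift} with kernel
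\begin{equation}\label{eq:CD}
K_n(x,y)=\sqrt{w(x)w(y)}\sum_{k=0}^{n-1}p_k(x)p_k(y)
=\sqrt{w(x)w(y)}\,\frac{\gamma_{n-1}}{\gamma_n}\,
\frac{p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)}{x-y}.
\end{equation}
Its scaling limits at a regular soft edge and at the hard edge are
\begin{align*}
K_{\Ai}(x,y)&=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty\Ai(x+t)\Ai(y+t)\ud t,\\
K_{\Bes}(u,v)&=\frac{J_\alpha(\sqrt u)\sqrt v\,J_\alpha'(\sqrt v)-\sqrt u\,J_\alpha'(\sqrt u)J_\alpha(\sqrt v)}{2(u-v)};
\end{align*}
see \cite{DG,DKMVZ,Vanlessen}.

Corrections to these limits were first studied for the classical ensembles. At the soft edge, Choup \cite{Choup} found the first correction to the law of the largest eigenvalue. Bornemann \cite{Bor24} obtained ten correction terms, verifying order by order that certain polynomials are divisible by $x-y$. For the hard edge we refer to \cite{Bor16}, and for expansions of the density to \cite{FRS}. Yao and Zhang \cite{YZ} proved the divisibility to all orders in the related problem of the hard-to-soft edge transition. Liu, Mao and Zhang \cite{LMZ} then established full expansions for both families \eqref{eq:ens}. Their proof combines the Deift--Zhou analysis of a Riemann--Hilbert (RH) problem with a conservation law for the higher derivatives of solutions of second order differential equations.

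One may ask how much of this apparatus the result needs. We show that the classical asymptotics of Airy and Hankel functions, Liouville's theorem and Taylor's formula are enough.

\section{Statement of main results}

The two theorems and two corollaries below are due to Liu, Mao and Zhang \cite{LMZ}. The contribution of this paper is their proof.

\subsection{Expansions for the Gaussian-type ensembles at the soft edge}

The equilibrium measure $\mu$ of a potential $V$ on $\Sigma$ is the probability measure on $\Sigma$ that minimizes $\int V\ud\mu-\iint\log|x-y|\ud\mu(x)\ud\mu(y)$. There is a constant $\ell$ such that
\begin{equation}\label{eq:EL}
2\int\log|x-y|\ud\mu(y)-V(x)\le\ell,\qquad x\in\Sigma,
\end{equation}
with equality on the support of $\mu$; see \cite{ST}.

\begin{assumption}\label{ass:V}
$V$ is a real polynomial whose degree is even and positive and whose leading coefficient is positive. Its equilibrium measure on $\mathbb R$ is $\sqrt{(b-x)(x-a)}\,h(x)\ud x$ on an interval $[a,b]$, with $h$ real analytic and positive on $[a,b]$. The inequality \eqref{eq:EL} is strict off $[a,b]$.
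\end{assumption}

Put
\[
\kappa_V=\bigl(\pi\sqrt{b-a}\,h(b)\bigr)^{2/3},\qquad
d_b=\frac{\kappa_V}{5}\Bigl(\frac1{b-a}+\frac{2h'(b)}{h(b)}\Bigr),\qquad
c_b=\frac{\kappa_V+(b-a)d_b}{4(b-a)\kappa_V^2},
\]
and
\[
\widehat K_n(x,y)=\frac1{\kappa_Vn^{2/3}}K_n\Bigl(b+\frac{x}{\kappa_Vn^{2/3}},\,b+\frac{y}{\kappa_Vn^{2/3}}\Bigr).
\]

\begin{theorem}\label{thm:soft}
Let $V$ satisfy Assumption \ref{ass:V}. There are kernels
\[
\widehat L_j(x,y)=\sum_{k,l\in\{0,1\}}\widehat a_{j,kl}(x,y)\Ai^{(k)}(x)\Ai^{(l)}(y),
\qquad \widehat a_{j,kl}\in\mathbb R[x,y],
\]
such that, for any fixed $m\ge0$, $t_0\in\mathbb R$ and $\gamma>0$,
\[
\widehat K_n(x,y)=K_{\Ai}(x,y)+\sum_{j=1}^m\widehat L_j(x,y)n^{-2j/3}
+\Boh\bigl(n^{-2(m+1)/3}e^{-\gamma(x+y)}\bigr)
\]
as $n\to\infty$, uniformly for $x,y\ge t_0$. The first of them is
\begin{equation}\label{eq:L1soft}
\begin{split}
\widehat L_1(x,y)={}&\frac{d_b}{\kappa_V^2}\Bigl((x+y)\Ai'(x)\Ai'(y)-(x^2+xy+y^2)\Ai(x)\Ai(y)\Bigr)\\
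&+c_b\bigl(\Ai(x)\Ai'(y)+\Ai'(x)\Ai(y)\bigr).
\end{split}
\end{equation}
\end{theorem}

In \cite{LMZ} this is stated for some $\gamma=\gamma(V)>0$; here $\gamma$ is arbitrary. Let $F_{\Ai}(t)=\det(I-K_{\Ai})_{L^2(t,\infty)}$ be the Tracy--Widom distribution function.

\begin{corollary}\label{cor:soft}
In the setting of Theorem \ref{thm:soft} there are smooth functions $F_{\Ai,j}$ such that, uniformly for $t\ge t_0$,
\[
\mathbb P\Bigl(\lambda_{\max}\le b+\frac{t}{\kappa_Vn^{2/3}}\Bigr)
=F_{\Ai}(t)+\sum_{j=1}^mF_{\Ai,j}(t)n^{-2j/3}+\Boh\bigl(n^{-2(m+1)/3}e^{-2\gamma t}\bigr).
\]
Moreover, $F_{\Ai,1}(t)=d_b\kappa_V^{-2}\,t^2F_{\Ai}'(t)-c_bF_{\Ai}''(t)$.
\end{corollary}

For the GUE, $d_b\kappa_V^{-2}=1/20$ and $c_b=3/40$, as found in \cite{Bor24}.

\subsection{Expansions for the Laguerre-type ensembles at the hard edge}

\begin{assumption}\label{ass:Q}
$Q$ is a nonconstant real polynomial whose leading coefficient is positive. Its equilibrium measure on $[0,\infty)$ is $\frac1{2\pi}\sqrt{(\beta-x)/x}\,h_Q(x)\ud x$ on an interval $[0,\beta]$, with $h_Q$ real analytic and positive on $[0,\beta]$. The inequality \eqref{eq:EL} for $Q$ is strict on $(\beta,\infty)$.
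\end{assumption}

Put $\kappa_Q=\beta h_Q(0)^2$, $\phi_0(u)=J_\alpha(\sqrt u)$, $\phi_1(u)=\sqrt u\,J_\alpha'(\sqrt u)$ and
\[
\widetilde K_n(u,v)=\frac1{\kappa_Qn^2}K_n\Bigl(\frac u{\kappa_Qn^2},\frac v{\kappa_Qn^2}\Bigr).
\]

\begin{theorem}\label{thm:hard}
Let $Q$ satisfy Assumption \ref{ass:Q} and let $\alpha>-1$. There are kernels
\[
\widetilde L_j(u,v)=\sum_{k,l\in\{0,1\}}\widetilde a_{j,kl}(u,v)\phi_k(u)\phi_l(v),
\qquad\widetilde a_{j,kl}\in\mathbb R[u,v],
\]
such that, for any fixed $m\ge0$ and $s>0$,
\begin{equation}\label{eq:hard}
(uv)^{-\alpha/2}\Bigl(\widetilde K_n(u,v)-K_{\Bes}(u,v)-\sum_{j=1}^m\widetilde L_j(u,v)n^{-j}\Bigr)=\Boh(n^{-m-1})
\end{equation}
as $n\to\infty$, uniformly for $u,v\in[0,s]$. The first of them is
\begin{equation}\label{eq:L1hard}
\widetilde L_1(u,v)=\frac{\alpha}{2\beta h_Q(0)}J_\alpha(\sqrt u)J_\alpha(\sqrt v).
\end{equation}
\end{theorem}

Let $F_{\Bes}(t)=\det(I-K_{\Bes})_{L^2(0,t)}$.

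\begin{corollary}\label{cor:hard}
In the setting of Theorem \ref{thm:hard} there are functions $F_{\Bes,j}$, smooth on $(0,\infty)$, such that, uniformly for $t\in[0,s]$,
\[
\mathbb P\Bigl(\lambda_{\min}>\frac t{\kappa_Qn^2}\Bigr)=F_{\Bes}(t)+\sum_{j=1}^mF_{\Bes,j}(t)n^{-j}+\Boh(n^{-m-1}).
\]
Moreover, $F_{\Bes,1}(t)=c_Q\,tF_{\Bes}'(t)$ with $c_Q=2\alpha/(\beta h_Q(0))$.
\end{corollary}

\begin{remark}
The factor $(uv)^{-\alpha/2}$ in \eqref{eq:hard} may be dropped on $(0,s]^2$ if $\alpha\ge0$, and on compact subsets of $(0,s]^2$ if $\alpha<0$. The unweighted estimate, which is also stated in \cite{LMZ}, has to be read in this way. Indeed, for the LUE the value of $(uv)^{-\alpha/2}\widetilde K_n(u,v)$ at the origin is
\[
\frac{\Gamma(n+\alpha+1)}{(4n)^{\alpha+1}\Gamma(n)\Gamma(\alpha+1)\Gamma(\alpha+2)}.
\]
For $-1<\alpha<0$, a bounded unweighted remainder would force this to be a polynomial in $1/n$ for all large $n$. But the ratio of two consecutive values is not a rational function of $n$.
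\end{remark}

\paragraph{About the proof and organization of the paper}
The proof in \cite{LMZ} has four parts. It opens lenses and reduces the RH problem to a small-norm problem. It uses explicit matching coefficients and a parity lemma from \cite{KT} to exclude odd powers of $n^{-1/3}$. It derives the divisibility by $x-y$ from the conservation law. Finally, it bounds the soft edge remainder separately in four regions.

We use two short propositions instead. Proposition \ref{prop:glue} glues approximations given on three overlapping sets: a thin neighbourhood of the right part of $\Sigma$, a thin neighbourhood of the left part, and the rest of the plane. The Airy approximation is used all the way to $+\infty$, so there is no separate tail region. It is normalized so that only powers of $n^{-2/3}$ ever enter, so no parity lemma is needed. Proposition \ref{prop:taylor} then expands the kernel at either edge, with the one-line identity \eqref{eq:key} in place of the divisibility argument. No asymptotic result on orthogonal polynomials, and no result of \cite{LMZ}, is used.

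Several ingredients are borrowed. The matrix $\Psi$ below is a rescaling of that of Fokas, Its and Kitaev \cite{FIK}. The plan of comparing it with Airy and Bessel parametrices is that of \cite{DKMVZ,KMVV,Vanlessen}. Parametrices on unbounded regions were used by Wong and his collaborators \cite{WW,WZ}. The gluing follows the textbook solution of Cousin's problem \cite[Chapter 1]{Hor}, and $\bar\partial$-equations were applied to the asymptotics of orthogonal polynomials by McLaughlin and Miller \cite{MM}. A leading-order form of the splitting \eqref{eq:F} appears in \cite{KSSV}. The identity \eqref{eq:key} is a parameter version of the way Tracy and Widom \cite{TW} compute $(\partial_x+\partial_y)K$. A related use of unimodular matrices is made at the hard edge in \cite{LMZ}.

Section \ref{sec:prel} contains the two propositions and a standard estimate for Fredholm determinants. Section \ref{sec:OP} constructs the approximations, and Section \ref{sec:proofs} proves the results. The appendices collect the formulas for Airy and Bessel functions.

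\paragraph{Notation}
Throughout, $n$ is large. We set $\eta=n^{-2/3}$ in the Gaussian case and $\eta=n^{-1}$ in the Laguerre case.
\begin{itemize}
\item For a matrix function $F$ depending on $n$, we write $F\in\cS(U)$ if there are bounded functions $F_1,F_2,\dots$, independent of $n$, such that for every $m$
\[
F=\eta F_1+\dots+\eta^mF_m+\Boh(\eta^{m+1})\quad\text{uniformly on }U.
\]
We write $F\approx I$ on $U$ if $(1+|z|)(F-I)\in\cS(U)$. Each of the properties $F-I\in\cS(U)$ and $F\approx I$ passes to products and inverses.
\item $[\mathbf a,\mathbf b]=a_1b_2-a_2b_1$ is the determinant of two column vectors.
\item $\HH$ is the closed upper half-plane. Powers and logarithms of $z-x$, $x\in\mathbb R$, are principal for $\im z>0$ and are extended to $\HH$ by continuity.
\item We use the matrices
\[
\sigma_1=\mat0110,\quad \sigma_3=\mat100{-1},\quad
\Lambda=\frac1{\sqrt2}\mat11{-1}1,\quad T=\mat10{-\ii}1.
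\]
They satisfy $\Lambda\sigma_3=-\sigma_1\Lambda$ and $\sigma_3T=\overline T\sigma_3$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Gluing by a partition of unity}

Fix an interior point $x_0$ of $\Sigma$ and a small $\delta>0$. Cover $\mathbb C$ by the three open sets
\[
U_0=\{z:\dist(z,\Sigma)>\delta\},\qquad
U_\pm=\{z:\dist(z,\Sigma)<2\delta,\ \pm(\re z-x_0)>-\delta\}.
\]
Thus $U_+\cap U_-$ is a small rectangle centred at $x_0$.

\begin{proposition}\label{prop:glue}
For $j\in\{0,+,-\}$ let $R_j:U_j\to SL_2(\mathbb C)$ be analytic and bounded, with a bound that may depend on $n$. Suppose that $R_j^{-1}R_k\approx I$ on $U_j\cap U_k$ for all $j,k$. Then $R_j(z_0)^{-1}R_j-I\in\cS(U_j)$ for each $j$ and each fixed $z_0\in U_j$.
\end{proposition}

\begin{proof}
Take a smooth partition of unity $\{\chi_k\}$ subordinate to $\{U_k\}$, with bounded gradients, and put $R=\sum_k\chi_kR_k$. On $U_j$ we have
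\[
R=R_jS_j,\qquad S_j=I+\sum_k\chi_k(R_j^{-1}R_k-I)\approx I.
\]
So $R$ is invertible and $\bar\partial R=RW$, where $W=S_j^{-1}\sum_k(\bar\partial\chi_k)(R_j^{-1}R_k-I)$ on $U_j$. The function $W$ vanishes outside the strip $|\im z|<2\delta$, and $(1+|z|)W\in\cS(\mathbb C)$. For bounded measurable $F$ define
\[
\mathcal CF(z)=\frac1\pi\iint\frac{F(\zeta)W(\zeta)}{z-\zeta}\ud A(\zeta).
\]
The integral of $|z-\zeta|^{-1}(1+|\zeta|)^{-1}$ over the strip is bounded uniformly in $z$. Indeed, the disc $|\zeta-z|<1$ contributes at most $2\pi$, and the Cauchy--Schwarz inequality bounds the rest. Hence $\mathcal C$ has an asymptotic expansion in positive powers of $\eta$ as an operator for the supremum norm. By the Neumann series, $R_*=\sum_{k\ge0}\mathcal C^kI$ satisfies $R_*-I\in\cS(\mathbb C)$.

Since $\bar\partial(\mathcal CR)=RW$, the function $R-\mathcal CR$ is entire. It is bounded, so it is a constant matrix $C$. Therefore $R=CR_*$ and $R_j=CR_*S_j^{-1}$. The constant cancels in $R_j(z_0)^{-1}R_j$.
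\end{proof}

\subsection{Differentiation of the Christoffel--Darboux quotient}

Fix an interval $\Delta$ and $\eta_0>0$, and for the moment let $\eta$ range over $[0,\eta_0]$. Call a smooth real (matrix) function $F(x,y,\eta)$ on $\Delta^2\times[0,\eta_0]$ \emph{tame} if
\begin{itemize}
\item $F$ and each of its partial derivatives is bounded by a polynomial in $|x|,|y|$, and
\item $\partial_\eta^jF(x,y,0)$ is a polynomial in $x,y$ for every $j\ge0$.
\end{itemize}
Polynomials are tame. So is $G(\eta x,\eta y)$, if $G$ and all its derivatives have polynomial growth. Sums, products and $\eta$-derivatives of tame functions are tame. If $A(x,\eta)$ is tame, so is
\[
\frac{A(x,\eta)-A(y,\eta)}{x-y}=\int_0^1(\partial_xA)(y+t(x-y),\eta)\ud t.
\]

\begin{proposition}\label{prop:taylor}
Let $\omega$ be a positive function on $\Delta$, and assume the following.
\begin{itemize}
\item[\rm(a)] $\bv:\Delta\times[0,\eta_0]\to\mathbb R^2$ is smooth and $\partial_\eta\bv=A\bv$, where $A(x,\eta)$ is tame and has trace zero. For every $N$, $|\bv(x,\eta)|\le C_N(1+|x|)^{-N}\omega(x)$.
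\item[\rm(b)] $D$ is a complex neighbourhood, of fixed width, of the interval $\{\eta x:x\in\Delta,\ 0\le\eta\le\eta_0\}$. The $n$-dependent function $H:D\to SL_2(\mathbb C)$ is analytic, real on the real axis, and $H-I\in\cS(D)$.
\end{itemize}
Put $\bv_0=\bv(\cdot,0)$. Then there are matrices $B_j$ with entries in $\mathbb R[x,y]$ such that, for every $m$,
\begin{multline}\label{eq:taylor}
\frac{[H(\eta x)\bv(x,\eta),H(\eta y)\bv(y,\eta)]}{x-y}\\
=\frac{[\bv_0(x),\bv_0(y)]}{x-y}+\sum_{j=1}^m\eta^j\,[B_j(x,y)\bv_0(x),\bv_0(y)]+\Boh\bigl(\eta^{m+1}\omega(x)\omega(y)\bigr)
\end{multline}
as $n\to\infty$, uniformly on $\Delta^2$. Moreover, $B_1(x,y)=\dfrac{A(x,0)-A(y,0)}{x-y}$.
\end{proposition}

\begin{proof}
By continuity we may assume $x\ne y$. Abbreviate $\bv_x=\bv(x,\eta)$ and $A_x=A(x,\eta)$. As $\det H=1$, the left side of \eqref{eq:taylor} equals
\[
\frac{[\bv_x,\bv_y]}{x-y}+\eta\,[G(\eta x,\eta y)\bv_x,\bv_y],
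\qquad G(z,z')=H(z')^{-1}\frac{H(z)-H(z')}{z-z'}.
\]
After halving the width of $D$, Cauchy's estimate gives $G\in\cS(D^2)$. The coefficients $G_j$ of its expansion are bounded, analytic, and real for real arguments. So $B=\sum_{j=1}^m\eta^{j-1}G_j(\eta x,\eta y)$ is tame. Up to an error $\Boh(\eta^{m+2}\omega(x)\omega(y))$, the left side of \eqref{eq:taylor} is thus
\begin{equation}\label{eq:F}
F(x,y,\eta)=\frac{[\bv_x,\bv_y]}{x-y}+\eta^2[B\bv_x,\bv_y].
\end{equation}
Because $A_y$ has trace zero, $[\mathbf a,A_y\mathbf b]=-[A_y\mathbf a,\mathbf b]$. Consequently
\begin{equation}\label{eq:key}
\partial_\eta\frac{[\bv_x,\bv_y]}{x-y}=\Bigl[\frac{A_x-A_y}{x-y}\,\bv_x,\bv_y\Bigr],
\end{equation}
and $\partial_\eta[X\bv_x,\bv_y]=[(\partial_\eta X+XA_x-A_yX)\bv_x,\bv_y]$ for any tame $X$. By induction, $\partial_\eta^jF=[X_j\bv_x,\bv_y]$ with $X_j$ tame, for every $j\ge1$. In particular $\partial_\eta^{m+1}F=\Boh(\omega(x)\omega(y))$ on $\Delta^2\times[0,\eta_0]$.

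Taylor's formula in $\eta$ now gives \eqref{eq:taylor} with $B_j=X_j(x,y,0)/j!$. These matrices do not change when $m$ is increased. The formula for $B_1$ is \eqref{eq:key} at $\eta=0$.
\end{proof}

\subsection{Expansions of Fredholm determinants}

The probability that an interval $E$ contains no point of a determinantal process with kernel $K$ is
\begin{equation}\label{eq:fred}
\det(I-K)_{L^2(E)}=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\int_{E^k}\det\bigl(K(x_i,x_j)\bigr)_{i,j=1}^k\ud x.
\end{equation}
Suppose that $\int_\Delta\omega^2<\infty$. For continuous kernels on $\Delta^2$ put $\|K\|=\sup|K(x,y)|/(\omega(x)\omega(y))$. The next estimate is standard; compare \cite[Section 3.4]{AGZ}.

\begin{proposition}\label{prop:fred}
Let $K=K_0+\sum_{j=1}^m\eta^jL_j+\Boh(\eta^{m+1})$ in this norm, with $K_0$ and the $L_j$ of finite norm. Then, uniformly over intervals $E\subset\Delta$,
\[
\det(I-K)_{L^2(E)}=\sum_{j=0}^m\eta^jd_j(E)+\Boh\Bigl(\eta^{m+1}\int_E\omega^2\Bigr),
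\]
where $d_j(E)$ is the coefficient of $\eta^j$ in $\det(I-K_0-\eta L_1-\dots-\eta^jL_j)_{L^2(E)}$.
\end{proposition}

\begin{proof}
By Hadamard's inequality, the $k$th term of \eqref{eq:fred} is at most $k^{k/2}\|K\|^k(\int_E\omega^2)^k/k!$ in modulus. So $\det(I-K)_{L^2(E)}-1$ is an entire function on the Banach space of complex kernels, and it is $\Boh(\int_E\omega^2)$ on bounded sets. Cauchy's estimate gives the same bound for each of its derivatives. Now apply Taylor's formula.
\end{proof}

\section{Asymptotic analysis of the orthogonal polynomials}\label{sec:OP}

\subsection{The setting common to both weights}

To treat the two weights together, put $\alpha=0$ in the Gaussian case, and $V=Q$, $a=0$, $b=\beta$ in the Laguerre case. Let $x_0=(a+b)/2$, $\sqrt{w(z)}=z^{\alpha/2}e^{-nV(z)/2}$ and $\mathbf p=\sqrt{\gamma_{n-1}/\gamma_n}\,(p_n,p_{n-1})^{\mathsf T}$. For $\im z>0$ define a matrix by its columns:
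\[
\Psi(z)=\biggl(\sqrt{2\pi w(z)}\,\mathbf p(z),\ \ \frac1{\sqrt{2\pi w(z)}}\int_\Sigma\frac{\mathbf p(t)w(t)}{z-t}\ud t\biggr).
\]
Let $\psi$ be the first column. By \eqref{eq:CD},
\begin{equation}\label{eq:Kpsi}
K_n(x,y)=\frac{[\psi(x),\psi(y)]}{2\pi(x-y)},\qquad
\det\Psi(z)=\int_\Sigma\sum_{k<n}p_k(z)p_k(t)w(t)\ud t=1.
\end{equation}
The path of integration can be moved to $\mathbb R-\ii$ in the Gaussian case, and to a ray $\arg t=-\varepsilon$ in the Laguerre case. Hence $\Psi$ is continuous on $\HH$, except at the hard edge. By Plemelj's formula, $P=\Psi$ has the following property on the real axis:
\begin{equation}\label{eq:real}
P\mat1{\ii/2}01\ \text{is real in the interior of }\Sigma,\qquad
Pe^{-\pi\ii\alpha\sigma_3/2}\ \text{is real off }\Sigma.
\end{equation}

On $\HH$ define
\begin{gather*}
\varphi(z)=\frac{V(z)+\ell}2-\int\log(z-x)\ud\mu(x),\qquad
\rho(z)=\frac{(z-b)^{1/4}}{(z-a)^{1/4}},\\
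\theta(z)=\operatorname{artanh}\rho(z)^2=\log\frac{\sqrt{z-a}+\sqrt{z-b}}{\sqrt{b-a}}.
\end{gather*}
By \eqref{eq:EL} and our assumptions,
\begin{equation}\label{eq:phi}
\varphi(x)=-\pi\ii\,\mu([x,b])\quad\text{on }[a,b],\qquad \varphi(x)>0\quad\text{on }(b,\infty).
\end{equation}
By orthogonality, $z^n\int\frac{\mathbf p w}{z-t}\ud t$ differs by a constant from $\int\frac{t^n\mathbf pw}{z-t}\ud t$. Moving the path shows that the latter is bounded for large $z\in\HH$. Thus, for fixed $n$,
\begin{equation}\label{eq:infty}
\Psi e^{(n\varphi-\alpha\theta)\sigma_3}\ \text{is bounded as }z\to\infty\text{ in }\HH.
\end{equation}

The usual Airy variable exists on the whole half-strip $U_+$. It need not be injective there.

\begin{lemma}\label{lem:f}
For small $\delta$ there is a function $f$, analytic near $\overline{U_+}$, with $\frac23f^{3/2}=\varphi$ on $U_+\cap\HH$. The quotient $f(z)/(z-b)$ has no zeros and is positive on the real axis, and $|f(z)|\asymp|z|^{\frac23\deg V}$ at infinity. Within $\HH$, and for some $\varepsilon>0$,
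\[
\arg f\in[-\tfrac\pi6,\pi-\varepsilon]\ \text{ on }U_+\cap U_0\text{ and for large }z\in U_+,\qquad
\arg f\in[\tfrac\pi2,\pi]\ \text{ on }U_+\cap U_-.
\]
\end{lemma}

\begin{proof}
On $(a,b]$ put $f(x)=-(\frac{3\pi}2\mu([x,b]))^{2/3}$. There $\mu([x,b])$ is $(b-x)^{3/2}$ times a positive analytic function. So $f$ continues analytically across $b$, and $f'>0$ on $(a,b']$ for some $b'>b$. Just above any compact part of $(a,b']$ we then have $0<\arg f<\pi$. Also $\frac23f^{3/2}=\varphi$ there, since by \eqref{eq:phi} both sides have the same boundary values on $(a,b)$.

Next, $\varphi$ is analytic and positive along $[b',\infty)$, and $\varphi\sim V/2$ at infinity. Hence $\varphi\neq0$ and $|\arg\varphi|\le\pi/4$ in a thin half-strip around $[b',\infty)$, where $f$ continues as $(\frac32\varphi)^{2/3}$. The bounds on $\arg f$ follow by compactness.
\end{proof}

Call $P$ \emph{admissible on $U_j$} if it is continuous on $U_j\cap\HH$ except at the hard edge, is analytic in the interior of this set, has determinant $1$, and satisfies \eqref{eq:real} on $U_j\cap\mathbb R$. In that case $\Psi P^{-1}$ is real on the real axis. By Schwarz reflection it extends analytically to $U_j$, apart from a possible isolated singularity at the hard edge.

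\begin{lemma}\label{lem:match}
Let $P_j$ be admissible on $U_j$ for $j\in\{0,+,-\}$, with $P_0$ defined and invertible on all of $\HH\setminus\{a,b\}$. Suppose that each $R_j=\Psi P_j^{-1}$ is bounded on $U_j\cap\HH$ for fixed $n$, and that
\begin{equation}\label{eq:match}
P_\pm P_0^{-1}\approx I\ \text{ on }U_\pm\cap U_0\cap\HH,\qquad
P_\pm TP_0^{-1}\approx I\ \text{ on }U_+\cap U_-\cap\HH.
\end{equation}
Then $R_j:U_j\to SL_2(\mathbb C)$ is analytic and real on the real axis, and $R_j(z_0)^{-1}R_j-I\in\cS(U_j)$ for each fixed $z_0\in U_j$.
\end{lemma}

\begin{proof}
In $\HH$ we have $R_j^{-1}R_k=P_jP_k^{-1}$, and $P_+P_-^{-1}=(P_+TP_0^{-1})(P_-TP_0^{-1})^{-1}$. So $R_j^{-1}R_k\approx I$ on all overlaps, in the lower half-plane by reflection. Apply Proposition \ref{prop:glue}.
\end{proof}

It remains to write down $P_0$ and $P_\pm$ for each weight.

\subsection{The Gaussian-type weight}

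Apply Lemma \ref{lem:f} to $V(-x)$ and replace $z$ by $-z$. This gives a function $\tilde f$ near $\overline{U_-}$ with $\frac23\tilde f^{3/2}=\varphi+\pi\ii$ in $\HH$. The quotient $\tilde f(z)/(a-z)$ is positive on the real axis, and $-\arg\tilde f$ obeys the bounds of the lemma with $U_+$ and $U_-$ exchanged. With $\Phi^{(\Ai)}$ from Appendix \ref{app:A}, set
\begin{align*}
P_0&=(n^{1/6}\rho)^{-\sigma_3}\Lambda e^{-n\varphi\sigma_3},\\
P_+&=(f/\rho^4)^{\sigma_3/4}\,\Phi^{(\Ai)}(n^{2/3}f),\\
P_-&=(-1)^{n+1}(n^{4/3}\rho^4\tilde f)^{-\sigma_3/4}\,\sigma_1\,\Phi^{(\Ai)*}(n^{2/3}\tilde f)\,\sigma_3,
\end{align*}
where $\Phi^{(\Ai)*}(\zeta)=\overline{\Phi^{(\Ai)}(\bar\zeta)}$. The functions $f/\rho^4$ on $U_+$ and $\rho^4\tilde f$ on $U_-$ are analytic, have no zeros, and are positive on the real axis. So the three matrices are admissible.

By Lemma \ref{lem:f}, the expansion \eqref{eq:airy} applies on $U_+\cap U_0\cap\HH$. It gives
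\begin{equation}\label{eq:parity}
P_+P_0^{-1}=(n^{1/6}\rho)^{-\sigma_3}\,S\,(n^{1/6}\rho)^{\sigma_3}
\sim\sum_{k\ge0}\frac{D_k}{\varphi^k}\mat0{\eta^2\rho^{-2}}{\eta\rho^2}0^{k},
\end{equation}
with error $\Boh(n^{1/3}|n\varphi|^{-N})$ after $N$ terms. Only integer powers of $\eta=n^{-2/3}$ occur. The same expansion holds for $P_+TP_0^{-1}$ on $U_+\cap U_-\cap\HH$. On these sets $\rho^{\pm1}$ is bounded and $|\varphi|\ge c(1+|z|)$, so $P_+$ satisfies \eqref{eq:match}.

For $P_-$, the relations $\Lambda\sigma_3=-\sigma_1\Lambda$ and $\sigma_3T=\overline T\sigma_3$ give the same series, with $D_k$ and $\varphi$ replaced by $\sigma_1D_k\sigma_1$ and $\varphi+\pi\ii$. So $P_-$ satisfies \eqref{eq:match} too.

For fixed $n$, the same expansions show that $P_\pm P_0^{-1}\to I$ as $z\to\infty$ in $U_\pm\cap\HH$. Together with \eqref{eq:infty}, this shows that each $R_j$ is bounded. Lemma \ref{lem:match} therefore applies, and the first column of $\Psi=R_+P_+$ gives the following.

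\begin{proposition}\label{prop:G}
Under Assumption \ref{ass:V}, for all $x\ge x_0$,
\[
\psi(x)=\sqrt{2\pi}\,R_+(x)\Bigl(\frac{(x-a)f(x)}{x-b}\Bigr)^{\sigma_3/4}
\begin{pmatrix}\Ai(n^{2/3}f(x))\\ \Ai'(n^{2/3}f(x))\end{pmatrix}.
\]
Here $R_+:U_+\to SL_2(\mathbb C)$ is analytic and real on the real axis, and $R_+(b)^{-1}R_+-I\in\cS(U_+)$.
\end{proposition}

\subsection{The Laguerre-type weight}

Now $\eta=1/n$. We absorb the factor $x^\alpha$ into the phase and take
\[
P_0=\rho^{-\sigma_3}\Lambda e^{(\alpha\theta-n\varphi)\sigma_3}.
\]
This is admissible on $U_0$, because $\rho$, $\varphi+\pi\ii$ and $\theta-\pi\ii/2$ are real on $(-\infty,0)$.

\paragraph{The set $U_+$}
Put $\nu=(\theta-\rho^2)/\varphi$. Numerator and denominator are both imaginary on $(0,\beta)$ and both real on $(\beta,\infty)$. Near $\beta$ we have $\theta-\rho^2=\frac13\rho^6+\frac15\rho^{10}+\cdots$, so both are $(z-\beta)^{3/2}$ times an analytic function. At infinity $\theta=\Boh(\log|z|)$. With Lemma \ref{lem:f}, this shows that $\nu$ is analytic and bounded on $U_+$ and real on the real axis. Hence
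\[
P_+=\exp\biggl(-\alpha\mat01{\rho^4}0\biggr)\,(\zeta/\rho^4)^{\sigma_3/4}\,\Phi^{(\Ai)}(\zeta),
\qquad \zeta=n^{2/3}f\cdot(1-\eta\alpha\nu)^{2/3},
\]
is admissible on $U_+$.

Let $\xi=\frac23\zeta^{3/2}=n\varphi-\alpha\theta+\alpha\rho^2$ and $E=\rho^{-\sigma_3}e^{-\alpha\rho^2\sigma_1}$. Then
\[
P_+=E\,\zeta^{\sigma_3/4}\Phi^{(\Ai)}(\zeta),\qquad P_0=E\Lambda e^{-\xi\sigma_3}.
\]
By \eqref{eq:airy}, the two quotients in \eqref{eq:match} therefore have the expansion $\sum_kED_k\sigma_1^kE^{-1}\xi^{-k}$. On the overlaps $E^{\pm1}$ is bounded and independent of $n$, while $1/\xi=\eta/(\varphi(1-\eta\alpha\nu))$ and $|\varphi|\ge c(1+|z|)$. So $P_+$ satisfies \eqref{eq:match}. As before, $R_0$ and $R_+$ are bounded by \eqref{eq:infty}.

\paragraph{The set $U_-$}
This set is bounded. For $0<x<\beta$ put
\begin{equation}\label{eq:tau}
\tau(x)=n\pi\mu([0,x])+\alpha\arcsin\sqrt{x/\beta}
=n\sqrt{\kappa_Qx}\;q(x,\eta),\qquad q(x,\eta)=q_0(x)+\eta q_1(x).
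\end{equation}
By Assumption \ref{ass:Q}, $q_0$ and $q_1$ are real analytic on $[0,\beta)$, with $q_0>0$ and
\begin{equation}\label{eq:q}
q_0(0)=1,\qquad q_1(0)=\frac{\alpha}{\beta h_Q(0)}.
\end{equation}
For small $\delta$, \eqref{eq:tau} continues $\tau$ to $U_-\cap\HH$. It is positive for $z>0$ and lies in $\ii(0,\infty)$ for $z<0$. On $(0,\beta)$ we have $\theta=\ii\arccos\sqrt{x/\beta}$, so \eqref{eq:phi} gives
\begin{equation}\label{eq:phase}
n\varphi-\alpha\theta=\ii(\tau-\pi\alpha/2)-\pi\ii n.
\end{equation}
With $\Phi^{(\Bes)}$ from Appendix \ref{app:B}, set
\[
P_-=(-1)^n\lambda^{-\sigma_3/2}\,\Phi^{(\Bes)}(\tau),\qquad
\lambda=-\ii\tau\rho^2=n\sqrt{\kappa_Q(\beta-z)}\;q(z,\eta).
\]
The function $\lambda$ is analytic and has no zeros in $U_-$, and it is positive on the real axis. So $P_-$ is admissible.

The function $xq_0(x)^2$ has positive derivative on $[0,\beta)$. Hence $\sqrt z\,q_0(z)$ has argument in $(0,\pi/2)$ on the part of $\overline{U_-}$ above the real axis. It follows that, within $\HH$, $\arg\tau$ stays in a compact subset of $(0,\pi)$ on $U_-\cap U_0$, and $|\arg\tau|\le\pi/2$ on $U_-\cap U_+$. On both sets $|\tau|\asymp n$. By \eqref{eq:bessel} and \eqref{eq:phase}, the two quotients in \eqref{eq:match} have the expansion $I+\sum_{k\ge1}\rho^{-\sigma_3}C_k\rho^{\sigma_3}\tau^{-k}$. So $P_-$ satisfies \eqref{eq:match}.

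Finally, fix $n$ and let $z\to0$. The first columns of $\Psi$ and $P_-$ are $\Boh(|z|^{\alpha/2})$, and their second columns are $\Boh(|z|^{-|\alpha|/2}\log\frac1{|z|})$. For $\Psi$ this follows from $|z-t|\ge c(|z|+|t|)$ on the ray $\arg t=-\varepsilon$. Every term in an entry of $\Psi P_-^{-1}$ is a first-column entry times a second-column entry. Since $\alpha>-1$, we get $R_-=o(1/|z|)$. The singularity of $R_-$ is thus removable, $R_-$ is bounded, and Lemma \ref{lem:match} applies.

\begin{proposition}\label{prop:L}
Under Assumption \ref{ass:Q}, for $0<x\le x_0$,
\[
\psi(x)=\sqrt\pi\,G(x)\begin{pmatrix}J_\alpha(\tau(x))\\ \tau(x)J_\alpha'(\tau(x))\end{pmatrix},
\qquad G=(-1)^nR_-\lambda^{-\sigma_3/2}\mat01{-1}0.
\]
Here $R_-:U_-\to SL_2(\mathbb C)$ is analytic and real on the real axis, and $R_-(0)^{-1}R_--I\in\cS(U_-)$.
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

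\subsection{Proof of Theorem \ref{thm:soft}}

Write $\kappa=\kappa_V$. Expanding the density of $\mu$ at $b$ gives
\[
\tfrac{3\pi}2\mu([b-t,b])=(\kappa t)^{3/2}\Bigl(1-\frac35\Bigl(\frac1{2(b-a)}+\frac{h'(b)}{h(b)}\Bigr)t+\Boh(t^2)\Bigr).
\]
Hence $f(z)=\kappa(z-b)+d_b(z-b)^2+\cdots$. Define
\[
r(t)=\frac{f(b+t/\kappa)}t=1+\frac{d_b}{\kappa^2}t+\cdots,\qquad
g(t)=\Bigl(r(t)\Bigl(1+\frac t{\kappa(b-a)}\Bigr)\Bigr)^{1/4}=1+c_bt+\cdots,
\]
and, with $C=(\kappa(b-a))^{\sigma_3/4}$,
\[
\bv(x,\eta)=g(\eta x)^{\sigma_3}\begin{pmatrix}\Ai(x\,r(\eta x))\\ \Ai'(x\,r(\eta x))\end{pmatrix},
\qquad H(t)=C^{-1}R_+(b)^{-1}R_+(b+t/\kappa)\,C.
\]
Let $\Delta=[t_0,\infty)$, and take $\eta_0$ so small that $b-\eta_0|t_0|/\kappa>x_0$. Proposition \ref{prop:G} says that
\[
\psi(b+\eta x/\kappa)=\sqrt{2\pi}\,R_+(b)\,C\,H(\eta x)\bv(x,\eta),\qquad x\in\Delta,
\]
and that $H$ satisfies hypothesis (b) of Proposition \ref{prop:taylor}. Since $\det(R_+(b)C)=1$, formula \eqref{eq:Kpsi} shows that $\widehat K_n(x,y)$ is exactly the left side of \eqref{eq:taylor}.

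We check hypothesis (a). Airy's equation gives $\partial_\eta\bv=A\bv$ with
\[
A=x\frac{g'}{g}\sigma_3+x^2r'\mat0{g^2}{xrg^{-2}}0,
\]
where $r,g$ and their derivatives are evaluated at $\eta x$. This matrix has trace zero. By Lemma \ref{lem:f}, $r$ and $g^{\pm1}$ are analytic and of polynomial growth in a half-strip. By Cauchy's estimate their derivatives have polynomial growth on the real half-line, so $A$ is tame.

On that half-line $r$ is positive, and it tends to infinity because $\deg V\ge2$. Hence $r\ge r_0$ for some $r_0>0$. So $x\,r(\eta x)\ge r_0x$ for $x\ge0$, while $x\,r(\eta x)$ is bounded for $t_0\le x\le0$. As $\Ai$ and $\Ai'$ decay faster than any exponential, (a) holds with $\omega(x)=e^{-\gamma x}$.

Proposition \ref{prop:taylor}, with $\bv_0=(\Ai,\Ai')^{\mathsf T}$, now gives the expansion and the form of the $\widehat L_j$. It also gives
\[
B_1(x,y)=c_b\sigma_3+\frac{d_b}{\kappa^2}\mat0{x+y}{x^2+xy+y^2}0,
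\]
which is \eqref{eq:L1soft}. \qed

\subsection{Proof of Corollary \ref{cor:soft}}

The expansion follows from Theorem \ref{thm:soft} and Proposition \ref{prop:fred} with $E=(t,\infty)$ and $\omega(x)=e^{-\gamma x}$. Shift $E$ to $(0,\infty)$. The kernels $K_{\Ai}(x+t,y+t)$ and $\widehat L_j(x+t,y+t)$ are entire in $t$, with locally bounded norms. Hence the $F_{\Ai,j}$ are entire, and the series \eqref{eq:fred} may be differentiated in $t$ term by term.

To find $F_{\Ai,1}$, note that Airy's equation gives $(\partial_x+\partial_y)K_{\Ai}=-\Ai(x)\Ai(y)$ and
\[
\widehat L_1=\frac{d_b}{\kappa_V^2}(x^2\partial_x+y^2\partial_y+x+y)K_{\Ai}-c_b(\partial_x+\partial_y)^2K_{\Ai}.
\]
Let $\varrho_k=\det(K_{\Ai}(x_i,x_j))_{i,j=1}^k$. Its first variation when the kernel is moved in the direction $\widehat L_1$ is
\[
\frac{d_b}{\kappa_V^2}\sum_i\partial_{x_i}(x_i^2\varrho_k)-c_b\Bigl(\sum_i\partial_{x_i}\Bigr)^2\varrho_k.
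\]
For the last term we used that a determinant is affine in any direction of rank one, so that its second variation in the direction $(\partial_x+\partial_y)K_{\Ai}$ vanishes. The integral of this expression over $(t,\infty)^k$ is
\[
\Bigl(\frac{d_b}{\kappa_V^2}t^2\frac{\mathrm d}{\mathrm dt}-c_b\frac{\mathrm d^2}{\mathrm dt^2}\Bigr)\int_{(t,\infty)^k}\varrho_k\ud x.
\]
Summing over $k$ as in \eqref{eq:fred} gives the formula for $F_{\Ai,1}$. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

Let $\Delta=(0,s]$ and let $\eta_0$ be small. Put $r(u,\eta)=q(\eta^2u/\kappa_Q,\eta)$, so that $\tau(\eta^2u/\kappa_Q)=r\sqrt u$ by \eqref{eq:tau}. With $G$ from Proposition \ref{prop:L}, define
\[
\bv(u,\eta)=\frac1{\sqrt2}\begin{pmatrix}J_\alpha(r\sqrt u)\\ r\sqrt u\,J_\alpha'(r\sqrt u)\end{pmatrix},
\qquad H(t)=G(0)^{-1}G(\eta t/\kappa_Q).
\]
By \eqref{eq:Kpsi} and Proposition \ref{prop:L}, $\widetilde K_n(u,v)$ is exactly the left side of \eqref{eq:taylor} at $(x,y)=(u,v)$.

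Up to conjugation by a fixed matrix, $G(0)^{-1}G(z)$ equals
\[
\lambda(0)^{\sigma_3/2}R_-(0)^{-1}R_-(z)\lambda(z)^{-\sigma_3/2}.
\]
Here $\lambda$ is $n$ times a function that is analytic and nonzero at $(z,\eta)=(0,0)$. Conjugation by $n^{\sigma_3/2}$ multiplies the off-diagonal entries by $n^{\pm1}$, and those entries are in $\cS(U_-)$. So $G(0)^{-1}G(z)$ has an expansion in nonnegative powers of $\eta$, uniformly in a disc around $0$, and it equals $I$ at $z=0$. Substituting $z=\eta t/\kappa_Q$ and expanding the analytic coefficients, we get $H-I\in\cS(D)$ for every bounded $D$. This is hypothesis (b) of Proposition \ref{prop:taylor}.

Bessel's equation gives $\partial_\eta\bv=A\bv$ with
\[
A=\frac{\partial_\eta r}{r}\mat01{\alpha^2-ur^2}0.
\]
This matrix has trace zero. It is tame because $r^{\pm1}$ are analytic functions of $(\eta^2u,\eta)$ near the origin. Also $\bv=\Boh(u^{\alpha/2})$. So hypothesis (a) holds with $\omega(u)=u^{\alpha/2}$.

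Proposition \ref{prop:taylor}, with $\bv_0=2^{-1/2}(\phi_0,\phi_1)^{\mathsf T}$, gives \eqref{eq:hard} on $(0,s]^2$, and by continuity on $[0,s]^2$. Finally $r=1+\eta q_1(0)+\Boh(\eta^2)$, so that
\[
B_1=q_1(0)\mat00{-1}0,\qquad [B_1\bv_0(u),\bv_0(v)]=\frac{q_1(0)}2\phi_0(u)\phi_0(v).
\]
By \eqref{eq:q}, this is \eqref{eq:L1hard}. \qed

\subsection{Proof of Corollary \ref{cor:hard}}

Apply Proposition \ref{prop:fred} with $E=(0,t)$ and $\omega(u)=u^{\alpha/2}$. After rescaling $E$ to $(0,1)$, the kernels depend analytically on $t$ for $\re t>0$, with locally bounded norms. This gives smoothness and justifies termwise differentiation.

As observed for the LUE in \cite{Bor16}, the first correction is an infinitesimal dilation. Indeed, Bessel's equation gives $(u\partial_u+v\partial_v+1)K_{\Bes}=\frac14\phi_0(u)\phi_0(v)$, and therefore
\[
\widetilde L_1=c_Q(u\partial_u+v\partial_v+1)K_{\Bes}.
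\]
The first variation of $\varrho_k=\det(K_{\Bes}(u_i,u_j))_{i,j=1}^k$ in this direction is $c_Q\sum_i\partial_{u_i}(u_i\varrho_k)$. Its integral over $(0,t)^k$ is $c_Q\,t\frac{\mathrm d}{\mathrm dt}\int_{(0,t)^k}\varrho_k\ud u$; the boundary terms at $0$ vanish because $\alpha>-1$. Summing over $k$ gives $F_{\Bes,1}(t)=c_Q\,tF_{\Bes}'(t)$. \qed

\appendix

\section{The Airy parametrix}\label{app:A}

We use the entire function
\[
\Phi^{(\Ai)}(\zeta)=\sqrt{2\pi}\mat{\Ai(\zeta)}{y(\zeta)}{\Ai'(\zeta)}{y'(\zeta)},
\qquad y=\tfrac12(\Bi-\ii\Ai).
\]
Its determinant is $1$, since $\Ai\,\Bi'-\Ai'\,\Bi=1/\pi$. For real $\zeta$ it satisfies the first condition in \eqref{eq:real}.

Let $\xi=\frac23\zeta^{3/2}$. In closed subsectors of $|\arg\zeta|<\pi$ one has \cite[\S9.7(ii)]{DLMF}
\[
\Ai(\zeta)\sim\frac{e^{-\xi}}{2\sqrt\pi\,\zeta^{1/4}}\sum_{k\ge0}\frac{u_k}{(-\xi)^k},\qquad
\Ai'(\zeta)\sim-\frac{\zeta^{1/4}e^{-\xi}}{2\sqrt\pi}\sum_{k\ge0}\frac{v_k}{(-\xi)^k},
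\]
with real $u_k,v_k$ and $u_0=v_0=1$. The connection formulas \cite[\S9.2(v)]{DLMF} read
\[
y(\zeta)=e^{-\pi\ii/6}\Ai(e^{-2\pi\ii/3}\zeta),\qquad
\Ai(\zeta)-\ii y(\zeta)=e^{-\pi\ii/3}\Ai(e^{-4\pi\ii/3}\zeta).
\]
Put $D_k=\operatorname{diag}(u_k,v_k)$. Inserting the expansions and using $\sigma_1^k\Lambda=\Lambda(-\sigma_3)^k$, we obtain
\begin{equation}\label{eq:airy}
\Phi^{(\Ai)}(\zeta)=\zeta^{-\sigma_3/4}\,S\,\Lambda e^{-\xi\sigma_3},\qquad
S\sim\sum_{k\ge0}D_k\sigma_1^k\xi^{-k},
\end{equation}
as $\zeta\to\infty$ in closed subsectors of $-\pi/3<\arg\zeta<\pi$. The matrix $\Phi^{(\Ai)}(\zeta)T$ has the same expansion in closed subsectors of $\pi/3<\arg\zeta<5\pi/3$.

\section{The Bessel parametrix}\label{app:B}

For $|\arg\tau|<\pi$ put
\[
\Phi^{(\Bes)}(\tau)=\sqrt\pi\mat01{-1}0\mat{J_\alpha(\tau)}{y(\tau)}{\tau J_\alpha'(\tau)}{\tau y'(\tau)},
\qquad y=\tfrac12(Y_\alpha-\ii J_\alpha)=-\tfrac\ii2H_\alpha^{(1)}.
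\]
Its determinant is $1$, since $J_\alpha Y_\alpha'-J_\alpha'Y_\alpha=2/(\pi\tau)$. It satisfies the first condition in \eqref{eq:real} for $\tau>0$. It satisfies the second for $\tau=\ii t$, $t>0$, because \cite[\S10.27]{DLMF}
\[
J_\alpha(\ii t)=e^{\pi\ii\alpha/2}I_\alpha(t),\qquad y(\ii t)=-\tfrac1\pi e^{-\pi\ii\alpha/2}K_\alpha(t),
\]
where $I_\alpha$ and $K_\alpha$ are the modified Bessel functions. As $\tau\to0$, its columns are $\Boh(|\tau|^\alpha)$ and $\Boh(|\tau|^{-|\alpha|}\log\frac1{|\tau|})$; see \cite[\S\S10.7--10.8]{DLMF}.

In closed subsectors of $|\arg\tau|<\pi$, Hankel's expansions \cite[\S10.17]{DLMF} state that
\[
H_\alpha^{(1,2)}(\tau)\sim\sqrt{\frac2{\pi\tau}}\,e^{\pm\ii(\tau-\pi\alpha/2-\pi/4)}\sum_{k\ge0}\frac{(\pm\ii)^ka_k(\alpha)}{\tau^k},\qquad a_0=1,
\]
and they may be differentiated term by term. Since $J_\alpha-\ii y=\frac12H_\alpha^{(2)}$, they give, in the same sectors,
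\begin{equation}\label{eq:bessel}
\Phi^{(\Bes)}(\tau)\,T=(-\ii\tau)^{\sigma_3/2}\,S\,\Lambda e^{-\ii(\tau-\pi\alpha/2)\sigma_3},\qquad
S\sim I+\sum_{k\ge1}C_k\tau^{-k}.
\end{equation}
Here the $C_k$ are constant matrices and $\arg(-\ii\tau)=\arg\tau-\pi/2$. In closed subsectors of $0<\arg\tau<\pi$, $H_\alpha^{(1)}$ is exponentially smaller than $H_\alpha^{(2)}$, so there $\Phi^{(\Bes)}(\tau)$ itself has the same expansion.

\end{document}
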